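\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tRe}{\operatorname{Re}}

\begin{document}
\title[Non-vanishing on vertical arithmetic progressions]{A short proof of
non-vanishing of the Riemann zeta function on vertical arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, Secondary: 11M26}

\begin{abstract}
Li and Radziwi\l\l{} proved that $\zeta(\tfrac12+i(\alpha\ell+\beta))\neq0$
for at least one third of the integers $\ell$, for any $\alpha>0$ and real
$\beta$. We give a short, self-contained proof. It needs no Poisson summation
over the progression, no zero-free region, and no earlier evaluation of a
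mollified moment. The same method gives their three theorems comparing
discrete and continuous mean squares, and it allows sharp cutoffs.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$ and $\beta\in\mathbb{R}$, and write $t_x=\alpha x+\beta$. This
note concerns the values $\zeta(\tfrac12+it_\ell)$ at integers
$T\le\ell\le2T$, with $T$ large. Li and Radziwi\l\l{} \cite{LR} took up the
following questions, among others.
\begin{enumerate}
\item When does a mean square over the points $t_\ell$ agree with the
corresponding integral?
\item For how many $\ell$ can one show that $\zeta(\tfrac12+it_\ell)\neq0$?
\end{enumerate}
Their answer to the second question is at least one third (Theorem
\ref{thm:nonvanishing} below), and our main purpose is to simplify its proof.
Their answers to the first question come out of the same argument, and we
state these first.

\subsection{Mean value estimates}
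Put $L=\log T$. Fix $\phi\in C^1[1,2]$, and define
$$
\cS(f)=\frac1T\sum_{T\le\ell\le2T}f(t_\ell)\,\phi\Big(\frac{\ell}{T}\Big),
\qquad
\cI(f)=\frac1T\int_T^{2T}f(t_x)\,\phi\Big(\frac xT\Big)\,dx .
$$
Inside these averages, $\zeta$ and all Dirichlet polynomials are evaluated at
$\tfrac12+it$. The next three theorems are Theorems 1--3 of \cite{LR}, except
that our $\phi$ need not vanish at the endpoints. Fix $0<\theta<\tfrac12$ and
an integer $A\ge1$, and let
\begin{equation}\label{eq:B}
B(s)=\sum_{n\le T^\theta}\frac{\lambda(n)}{n^s},\qquad\lambda(n)\ll d_A(n).
\end{equation}
Implied constants may depend on all fixed data, and on an arbitrarily small
$\eps>0$.

\begin{theorem}\label{thm:integers}
If $\alpha=1$ and $\beta=0$, then for every fixed $C>0$,
$$
\cS(|\zeta B|^2)=\cI(|\zeta B|^2)+O(L^{-C}).
$$
\end{theorem}

Other progressions can behave differently. The rational numbers of the form
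$e^{2\pi k/\alpha}$, $k\in\mathbb{Z}$, form a cyclic group. If it is trivial,
put $\delta(\alpha,\beta)=0$. Otherwise let $m/n>1$ be its generator, in
lowest terms, and put
$$
\delta(\alpha,\beta)=
\frac{2\sqrt{mn}\cos(\beta\log(m/n))-2}{mn+1-2\sqrt{mn}\cos(\beta\log(m/n))}.
$$

\begin{theorem}\label{thm:general}
For any $\alpha>0$ and $\beta\in\mathbb{R}$, as $T\to\infty$,
$$
\cS(|\zeta|^2)=(1+\delta(\alpha,\beta))\,\cI(|\zeta|^2)+o(L).
$$
\end{theorem}

A mollifier removes this bias. Let
$$
M(s)=\sum_{n\le T^\theta}\frac{\mu(n)}{n^s}\,F\Big(\frac{\log n}{L}\Big).
$$
We call $M$ \emph{smooth} if $F\in C^\infty(\mathbb{R})$ is real, with $F(x)=1$
for $x\le0$ and $F(x)=0$ for $x\ge\theta$. We call $M$ \emph{linear} if
$F(x)=\max(1-x/\theta,0)$, which is the choice made in \cite{LR}.

\begin{theorem}\label{thm:mollified}
Let $M$ be smooth or linear. For any $\alpha>0$ and $\beta\in\mathbb{R}$,
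$$
\cS(|\zeta M|^2)=\cI(|\zeta M|^2)+O(L^{-1+\eps}).
$$
\end{theorem}

For $B=1$, sharp cutoffs have also been treated by Kobayashi \cite{K1,K2}.

\subsection{Non-vanishing results}
The positive ordinates of the zeros of $\zeta(s)$ are expected to be linearly
independent over $\mathbb{Q}$, so a progression should contain at most two of
them. Putnam \cite{Putnam} showed that they contain no infinite progression.
Let
$$
P_{\alpha,\beta}(T)=\frac1T\,\#\{T\le\ell\le2T:\zeta(\tfrac12+it_\ell)\neq0\}.
$$
Martin and Ng \cite{MN} obtained a proportion $\gg1/\log T$ of non-zero values.
The first unconditional positive proportion was the following.

\begin{theorem}[{\cite[Theorem 4]{LR}}]\label{thm:nonvanishing}
For any $\alpha>0$ and $\beta\in\mathbb{R}$,
$$
\liminf_{T\to\infty}P_{\alpha,\beta}(T)\ge\frac13 .
$$
\end{theorem}

On the Riemann Hypothesis, the proportion $\tfrac12$ follows from work of Ford,
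Soundararajan and Zaharescu \cite[Theorem 1]{FSZ}. A formal proof of the
Riemann Hypothesis, due to Alp\"oge with Claude, was released in November 2026;
see the account by Banks \cite{Banks}. That route gives the better constant,
but through a theorem whose written proofs take several hundred pages. We make
no use of it. Our proof of Theorem \ref{thm:nonvanishing} needs four facts
about $\zeta(s)$: its Euler product, its pole, its functional equation, and its
approximation by a partial sum.

\subsection{Technical propositions}
Put $\eta=(1-2\theta)/8$. Fix a smooth non-increasing function $V$ with
$$
V(x)+V(-x)=1,\qquad V(x)=0\ \text{ for }x\ge\eta .
$$
Note that $\int_{-1}^\infty V(x)\,dx=1$. Throughout, $t\in[t_T,t_{2T}]$ and
$\tau=t/2\pi$, and $a,b$ are coprime positive integers. The first proposition
is a version of the approximate functional equation.

\begin{prop}\label{prop:expand}
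With $B$ as in \eqref{eq:B},
\begin{equation}\label{eq:expand}
|(\zeta B)(\tfrac12+it)|^2=\sum_{ab\le T^{2-\eta}}
\frac{c_{a,b}(t)}{\sqrt{ab}}\Big(\frac ab\Big)^{-it}+O(T^{-\eta}),
\end{equation}
where
\begin{equation}\label{eq:c}
c_{a,b}(t)=2\sum_{r\ge1}\frac1r\sum_{\substack{mh=ar\\nk=br}}
\lambda(h)\overline{\lambda(k)}\,V\Big(\frac{\log(mn/\tau)}{L}\Big).
\end{equation}
Only terms with $abr^2\le T^{2-\eta}$ contribute to \eqref{eq:c}.
\end{prop}

To average such an expansion, put $|c|_*=\max_t(|c(t)|+T|c'(t)|)$ and
$\xi=\frac{\alpha}{2\pi}\log\frac ab$, and let $\|\xi\|$ be the distance from
$\xi$ to the nearest integer. Since
$(a/b)^{-it_x}=(a/b)^{-i\beta}e^{-2\pi i\xi x}$, summation and integration by
parts give
\begin{equation}\label{eq:geom}
\begin{aligned}
\cS\big(c(t)(a/b)^{-it}\big)&\ll|c|_*\min\big(1,(T\|\xi\|)^{-1}\big),\\
\cI\big(c(t)(a/b)^{-it}\big)&\ll|c|_*\min\big(1,(T|\xi|)^{-1}\big).
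\end{aligned}
\end{equation}
Adding up these bounds gives the second proposition.

\begin{prop}\label{prop:sample}
Let $Y\ge1$, and let $c_{a,b}$ be any $C^1$ functions with
$|c_{a,b}|_*\le K(ab)^{\eta/8}$. If
$$
D(t)=\sum_{Y<ab\le T^{2-\eta}}
\frac{c_{a,b}(t)}{\sqrt{ab}}\Big(\frac ab\Big)^{-it},
$$
then $\cS(D)$ and $\cI(D)$ are both $\ll K(Y^{-1/3}+T^{-\eta/4})$.
\end{prop}

Taking $Y=1$, we see that if the coefficients with $ab>1$ are small, then only
the term $a=b=1$ matters, whatever the diophantine nature of $\alpha$.

The proof of Theorem \ref{thm:nonvanishing} in \cite{LR} has four parts.
Poisson summation expresses $\cS-\cI$ through rational approximations to the
numbers $e^{2\pi k/\alpha}$. The resulting sums are bounded by moving contours
into the zero-free region. The main term comes from the theorem of
Balasubramanian, Conrey and Heath-Brown \cite{BCH}. Finally, a second Poisson
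argument gives the first moment. Here Proposition \ref{prop:sample} replaces
the first and last parts, and a single Euler product (Lemma \ref{lem:euler})
replaces the other two. This is possible because the weight in the approximate
functional equation and the weight in the mollifier are \emph{both} smooth
functions of $(\log n)/L$. All three Mellin variables then stay essentially
within $O(1/L)$ of the origin, and the integrals can be estimated where they
stand.

We keep several ideas from \cite{LR}: comparing two mollified moments (as in
\cite{IS,MN}), expanding $|\zeta|^2$ rather than $\zeta$, using the spacing of
fractions, and gaining from the Euler factors at primes dividing $ab$. The
Fourier expansion of a smooth weight on the logarithmic scale is borrowed from
sieve theory; see Green and Tao \cite[Appendix D]{GT} and Polymath
\cite{Polymath}. The quotient of zeta functions in Lemma \ref{lem:euler} is
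familiar from the continuous mollified moment, for instance in Young
\cite{Young}.

Theorems \ref{thm:integers} and \ref{thm:general} occupy Section
\ref{sec:mean}, Theorem \ref{thm:mollified} Section \ref{sec:mollified}, and
Theorem \ref{thm:nonvanishing} Section \ref{sec:nonvanishing}. The propositions
are proved in Section \ref{sec:props}. For Theorem \ref{thm:nonvanishing}
alone, the reader may skip Section \ref{sec:mean} and the linear case of Lemma
\ref{lem:saving}.

\section{Proof of Theorems \ref{thm:integers} and \ref{thm:general}}
\label{sec:mean}

Taking absolute values in \eqref{eq:c} and in its derivative, we have
\begin{equation}\label{eq:trivial}
|c_{a,b}|_*\ll\sum_{r\le T}\frac{d_{A+1}(ar)\,d_{A+1}(br)}{r}
\ll(ab)^\eps L^{(A+1)^2}.
\end{equation}
In particular, comparing a sum with an integral,
\begin{equation}\label{eq:diag}
\cS(c_{1,1})-\cI(c_{1,1})\ll|c_{1,1}|_*/T\ll T^{-1/2}.
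\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:integers}]
As in \cite{LR}, we use Waldschmidt's inequality \cite[p.~473]{Wald}: for
positive integers $j,a,b$ with $a\ge3$,
$$
|e^{\pi j}-a/b|\ge\exp\big(-2^{72}\log(2j)\log a\,\log\log a\big).
$$
Let $Y=\exp(\sqrt L)$. We claim that $\|\xi\|\ge T^{-1/2}$ when $1<ab\le Y$. By
symmetry we may take $a>b$. Let $k$ be an integer nearest to $\xi$. If $k=0$,
then $\|\xi\|=\xi\gg1/Y$. If $k\ge1$, then $a\ge e^\pi$, $k\ll\sqrt L$ and
$|e^{2\pi k}-a/b|\ll Y\|\xi\|$, so that
$\|\xi\|\ge\exp(-O(\sqrt L\log^2L))$. This proves the claim.

Now apply $\cS-\cI$ to \eqref{eq:expand}. Use \eqref{eq:diag} for $ab=1$,
\eqref{eq:geom} for $1<ab\le Y$, and Proposition \ref{prop:sample} for $ab>Y$.
By \eqref{eq:trivial} the total is
$$
\ll L^{(A+1)^2}\big(Y^2T^{-1/2}+Y^{-1/3}+T^{-\eta/4}\big)
\ll\exp(-\tfrac14\sqrt L).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
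When $B=1$ we have $c_{a,b}(t)=2\sum_rr^{-1}V(\log(abr^2/\tau)/L)$. Thus
$|c_{a,b}|_*\ll L$ uniformly. The summand is non-increasing in $r$, so
$$
c_{a,b}(t)=L\int_{\log(ab/\tau)/L}^\infty V(x)\,dx+O(1)=L+O_{a,b}(1).
$$
Fix $Y$. By Proposition \ref{prop:sample}, the terms of \eqref{eq:expand} with
$ab>Y$ contribute $O(LY^{-1/3})$ to each average when $T$ is large. By
\eqref{eq:geom}, each remaining term contributes $o(1)$ to $\cS$ unless
$\xi\in\mathbb{Z}$, and $o(1)$ to $\cI$ unless $\xi=0$. Letting $T\to\infty$
and then $Y\to\infty$, we obtain
$$
\frac{\cI(|\zeta|^2)}{L}\to\int_1^2\phi,\qquad
\frac{\cS(|\zeta|^2)}{L}\to\Big(\int_1^2\phi\Big)
\sum_{a,b:\ \xi\in\mathbb{Z}}\frac{(a/b)^{-i\beta}}{\sqrt{ab}}.
$$
The last sum runs over the cyclic group defining $\delta(\alpha,\beta)$. It is
$1$ if that group is trivial, and otherwise it is
$\sum_{j\in\mathbb{Z}}(mn)^{-|j|/2}(m/n)^{-ij\beta}=1+\delta(\alpha,\beta)$.
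\end{proof}

\section{Proof of Theorem \ref{thm:mollified}}\label{sec:mollified}

In this section and the next, $B=M$, and the variables $w,u,v$ lie on the line
with real part $1$. For $f=V$ or $F$, put
$\widetilde f(w)=\int_{\mathbb{R}}f(x)e^{wx}\,dx$. If $f$ is smooth then
$f(x)e^x$ is a Schwartz function, so $\widetilde f(w)$ decays faster than any
power of $|w|$. In the linear case $\widetilde F(w)=e^{\theta w}/(\theta w^2)$.
By Fourier inversion,
\begin{equation}\label{eq:inversion}
f(x)=\frac1{2\pi i}\int_{(1)}\widetilde f(w)e^{-wx}\,dw .
\end{equation}
Inserting this for the three weights in \eqref{eq:c} gives
\begin{equation}\label{eq:triple}
c_{a,b}(t)=\frac2{(2\pi i)^3}\iiint\tau^{w/L}\,
\widetilde V(w)\widetilde F(u)\widetilde F(v)\,Z_{a,b}\,dw\,du\,dv,
\end{equation}
where
$$
Z_{a,b}=\sum_{r\ge1}\frac{g_u(ar)g_v(br)}{r},\qquad
g_u(n)=\sum_{mh=n}\frac{\mu(h)}{m^{w/L}h^{u/L}} .
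$$
Everything converges absolutely, because each term of $g_u(n)$ has modulus at
most $n^{-1/L}$.

\begin{lemma}\label{lem:euler}
Put $N=|w|+|u|+|v|$ and
$$
R=\frac{\zeta(1+\frac{2w}{L})\,\zeta(1+\frac{u+v}{L})}
{\zeta(1+\frac{w+u}{L})\,\zeta(1+\frac{w+v}{L})}.
$$
Then $Z_{1,1}\ll|R|\ll N^4$, and $Z_{1,1}/R\to1$ as $T\to\infty$ with $w,u,v$
fixed. If $ab>1$, then
$$
Z_{a,b}\ll(ab)^\eps\,|R|\min(1,N/L).
$$
\end{lemma}

\begin{proof}
Given a prime $p$, write $x=p^{-w/L}$, $y=p^{-u/L}$ and $z=p^{-v/L}$. These lie
in the unit disc. The functions $g_u$ and $g_v$ are multiplicative, and for
$j\ge1$ we have $g_u(p^j)=x^{j-1}(x-y)$ and $g_v(p^j)=x^{j-1}(x-z)$. If
$p\nmid ab$, the Euler factors of $Z_{a,b}$ and $R$ are therefore
$$
1+\frac{(x-y)(x-z)}{p-x^2}
\qquad\text{and}\qquad
R_p=\frac{(1-xy/p)(1-xz/p)}{(1-x^2/p)(1-yz/p)}.
$$
Both are $1+(x-y)(x-z)/p+O(p^{-2})$, and $|R_p|\asymp1$ for every $p$. Hence
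their ratio is $1+O(p^{-2})$ uniformly. It tends to $1$ as $T\to\infty$ with
$p,w,u,v$ fixed, since then $x,y,z\to1$. Thus $Z_{1,1}/R$ is bounded and tends
to $1$.

If $p\mid ab$, every term in the Euler factor of $Z_{a,b}$ contains $x-y$ or
$x-z$, so that factor is
$$
\ll|x-y|+|x-z|\ll\min(1,N/L)\log p .
$$
Since $\prod_{p\mid ab}(C\log p)\ll(ab)^\eps$ for any constant $C$, the bound
for $ab>1$ follows.

Finally let $\tRe s=2$. Then $|\zeta(1+s/L)|^{\pm1}\le\zeta(1+2/L)\ll L$. If
$|s|/L$ is below a small constant, the pole gives $1/\zeta(1+s/L)\ll|s|/L$. So
$1/\zeta(1+s/L)\ll|s|^2/L$ on the whole line, and $R\ll N^4$.
\end{proof}

\begin{lemma}\label{lem:saving}
If $ab>1$, then $|c_{a,b}|_*\ll(ab)^\eps L^{-1+\eps}$.
\end{lemma}

\begin{proof}
In \eqref{eq:triple} only $\tau^{w/L}$ depends on $t$, and
$|\tau^{w/L}|_*\ll|w|$.

\smallskip\noindent\textbf{Smooth case.}
Lemma \ref{lem:euler} gives $Z_{a,b}\ll(ab)^\eps N^5/L$. Since $\widetilde V$
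and $\widetilde F$ decay rapidly, taking absolute values in \eqref{eq:triple}
gives $|c_{a,b}|_*\ll(ab)^\eps/L$.

\smallskip\noindent\textbf{Linear case.}
Now $\widetilde F(u)\ll|u|^{-2}$ only, so we need a better bound for $R$. Recall
that $\zeta(\sigma+iy)\ne0$ for $\sigma\ge1$, and that
$\zeta(\sigma+iy)^{\pm1}\ll|y|^\eps$ for $\sigma\ge1$ and $|y|\ge1$
\cite[Chapter III]{Titchmarsh}. With $\langle s\rangle=1+|s|/L$, this gives
$$
\zeta(1+s/L)\ll\frac{L}{|s|}\langle s\rangle^{1+\eps},\qquad
\frac1{\zeta(1+s/L)}\ll\frac{|s|}{L}\langle s\rangle^{-1+\eps}
\qquad(\tRe s=2).
$$
We also have $\zeta(1+2w/L)\ll L$, $|w+u||w+v|\le4|w|^2|uv|$ and
$\langle u+v\rangle\ll|w|\langle w+u\rangle\langle w+v\rangle$. Therefore, for
$\eps\le\frac13$,
$$
|R|\min(1,N/L)
\ll\frac{|w|^3|uv|}{|u+v|}\langle u+v\rangle^{2\eps}\min(1,N/L)
\ll\frac{|w|^3|uv|}{|u+v|}\Big(\frac NL\Big)^{1-\eps}.
$$
The powers of $|w|$ are absorbed by $\widetilde V(w)$, so by \eqref{eq:triple}
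and Lemma \ref{lem:euler},
$$
|c_{a,b}|_*\ll(ab)^\eps L^{-1+\eps}
\iint\frac{|u|^{1-\eps}+|v|^{1-\eps}}{|uv|\,|u+v|}\,|du|\,|dv| .
$$
This integral converges, since
$\int_{(1)}|v|^{-1}|u+v|^{-1}|dv|\ll|u|^{-1}\log(2|u|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mollified}]
Proposition \ref{prop:expand}, Lemma \ref{lem:saving} and Proposition
\ref{prop:sample} with $Y=1$ give
\begin{equation}\label{eq:second}
\cS(|\zeta M|^2)=\cS(c_{1,1})+O(L^{-1+\eps}),
\end{equation}
and likewise for $\cI$. The theorem follows from \eqref{eq:diag}.
\end{proof}

\section{Proof of Theorem \ref{thm:nonvanishing}}\label{sec:nonvanishing}

In this section $\phi=1$ and $M$ is smooth.

\begin{lemma}\label{lem:second}
As $T\to\infty$, we have $\cS(|\zeta M|^2)\to1+\int_0^\theta F'(x)^2\,dx$.
\end{lemma}

\begin{proof}
By \eqref{eq:second} it is enough to show that $c_{1,1}(t)$ has this limit,
uniformly in $t$. For fixed $w,u,v$ we have $\tau^{w/L}\to e^w$ uniformly in
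$t$, while Lemma \ref{lem:euler} and the pole of $\zeta$ give
$$
2Z_{1,1}\to\frac{(w+u)(w+v)}{w(u+v)}
=\frac{w}{u+v}+1+\frac1w\cdot\frac{uv}{u+v}.
$$
As $Z_{1,1}\ll N^4$, we may pass to the limit in \eqref{eq:triple} by dominated
convergence. By \eqref{eq:inversion}, the integrals
$\frac1{2\pi i}\int_{(1)}\widetilde V(w)e^ww^j\,dw$ for $j=1,0,-1$ are
respectively
$$
-V'(-1)=0,\qquad V(-1)=1,\qquad\int_{-1}^\infty V(x)\,dx=1 .
$$
Hence
$$
c_{1,1}(t)\to\frac1{(2\pi i)^2}\iint\widetilde F(u)\widetilde F(v)
\Big(1+\frac{uv}{u+v}\Big)\,du\,dv=F(0)^2+\int_0^\infty F'(x)^2\,dx .
$$
In the last step we wrote $(u+v)^{-1}=\int_0^\infty e^{-(u+v)x}\,dx$ and used
\eqref{eq:inversion} and its derivative.
\end{proof}

\begin{lemma}\label{lem:first}
We have $\cS(\zeta M)=1+O(1/L)$.
\end{lemma}

\begin{proof}
Let $X=3\alpha T$. For $t\in[t_T,t_{2T}]$ we have
$\zeta(\frac12+it)=\sum_{m\le X}m^{-1/2-it}+O(T^{-1/2})$, by
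\cite[Theorem 4.11]{Titchmarsh}. Since $M(\frac12+it)\ll T^{1/4}$,
$$
(\zeta M)(\tfrac12+it)=\sum_{a\le XT^\theta}\frac{\nu(a)}{a^{1/2+it}}
+O(T^{-1/4}),\qquad
\nu(a)=\sum_{\substack{h\mid a\\a/h\le X}}\mu(h)F\Big(\frac{\log h}{L}\Big).
$$
Here $\nu(1)=1$, and $\nu(a)\ll d(a)(\log a)/L$ for $a>1$. For $a>X$ this bound
is trivial. For $1<a\le X$ it follows from $\sum_{h\mid a}\mu(h)=0$ and
$F(x)=1+O(x)$. As $XT^\theta\le T^{2-\eta}$, Proposition \ref{prop:sample}
applies with $Y=1$, $K\ll1/L$ and coefficients supported on $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
The Cauchy--Schwarz inequality gives
$|\cS(\zeta M)|^2\le P_{\alpha,\beta}(T)\,\cS(|\zeta M|^2)$. Choose $F$ with
$0\le-F'\le1/\theta+\eps$, so that $\int_0^\theta F'^2\le1/\theta+\eps$. By
Lemmas \ref{lem:second} and \ref{lem:first},
$$
\liminf_{T\to\infty}P_{\alpha,\beta}(T)\ge\frac1{1+1/\theta+\eps}.
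$$
The right side tends to $\frac13$ as $\eps\to0$ and $\theta\to\frac12$.
\end{proof}

\section{Proof of the technical propositions}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:expand}]
We run the standard argument \cite[Theorem 5.3]{IK} with the test function
$$
G(w)=-\int_{-\eta}^{\eta}V'(x)\,T^{wx}\,dx .
$$
It is even and entire, $G(0)=1$, and integration by parts gives
$G(w)\ll_jT^{\eta|\tRe w|}(1+|w|)^{-j}$ for every $j$. Put $\kappa=\frac12+\eta$.
By Mellin inversion,
\begin{equation}\label{eq:mellin}
\frac1{2\pi i}\int_{(\kappa)}y^{-w}G(w)\frac{dw}{w}
=V\Big(\frac{\log y}{L}\Big)\qquad(y>0).
\end{equation}
Let $s=\frac12+it$ and
$$
\Phi(w)=\gamma(w)\zeta(s+w)\zeta(\bar s+w),\qquad
\gamma(w)=\pi^{-w}\,
\frac{\Gamma(\frac{s+w}2)\Gamma(\frac{\bar s+w}2)}{|\Gamma(\frac s2)|^2}.
$$
The functional equation says that $\Phi$ is even. Its poles are at
$\pm\frac12\pm it$. By Stirling's formula it has polynomial growth in vertical
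strips, and its residues are $\ll T^{O(1)}$. Moving the contour to
$\tRe w=-\kappa$, and using the decay of $G$ at these poles, we find
$$
|\zeta(s)|^2=\Phi(0)
=\frac2{2\pi i}\int_{(\kappa)}\Phi(w)G(w)\frac{dw}{w}+O(T^{-1}).
$$
On the line $\tRe w=\kappa$, Stirling's formula gives
$\gamma(w)=\tau^w(1+O(|w|^2/T))$ for $|w|\le\sqrt T$, and
$\gamma(w)\ll T^{1/2}(T+|w|)^\eta$ for all $w$. So
$\gamma(w)=\tau^w+O(T^{\kappa-1}|w|^3)$ on the whole line. Both zeta factors
are absolutely convergent series there, and replacing $\gamma(w)$ by $\tau^w$
costs $O(T^{\kappa-1+\eta})$. By \eqref{eq:mellin},
$$
|\zeta(s)|^2=2\sum_{m,n\ge1}\frac{(m/n)^{-it}}{\sqrt{mn}}\,
V\Big(\frac{\log(mn/\tau)}{L}\Big)+O(T^{-1/2+2\eta}).
$$
Multiply by
$|B(s)|^2=\sum_{h,k}\lambda(h)\overline{\lambda(k)}(hk)^{-1/2}(h/k)^{-it}$,
which is $\ll T^{\theta+\eta}$. As $\theta=\frac12-4\eta$, the error becomes
$O(T^{-\eta})$. In the main term write $mh=ar$ and $nk=br$ with $r=(mh,nk)$. A
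non-zero term has $abr^2=mnhk\le\tau T^{\eta+2\theta}\le T^{2-\eta}$, and we
obtain \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
Let $H\ge2$, and let $a/b\ne a'/b'$ with $ab\le H$ and $a'b'\le H$. The
integers $ab'$ and $a'b$ are distinct and their product is at most $H^2$, so
the smaller is at most $H$. Therefore
$$
\Big|\log\frac ab-\log\frac{a'}{b'}\Big|
\ge\log\Big(1+\frac1H\Big)\ge\frac1{2H}.
$$
Thus the numbers $\xi$ with $ab\le H$ are spaced $\gg1/H$ apart, and they lie
in an interval of length $O(\log H)$. For each integer $k$, order those in
$[k,k+\frac12]$ by their distance from $k$. There are $O(H)$ of them, and the
$(j+1)$st has $\|\xi\|\gg j/H$. The same holds in $[k-\frac12,k]$. Hence
$$
\sum_{ab\le H}\min\Big(1,\frac1{T\|\xi\|}\Big)
\ll\Big(1+\sum_{1\le j\ll H}\frac{H}{jT}\Big)\log H
\ll\Big(1+\frac HT\Big)\log^2H .
$$
By \eqref{eq:geom} and $|\xi|\ge\|\xi\|$, the terms with $H/2<ab\le H$
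contribute
$$
\ll KH^{-1/2+\eta/8}(1+H/T)\log^2H
$$
to each of $\cS(D)$ and $\cI(D)$. Sum over $H=2Y,4Y,\dots$ up to $2T^{2-\eta}$.
Since $-\frac12+\frac\eta8<-\frac13$ and
$(2-\eta)(\frac12+\frac\eta8)<1-\frac\eta4$, the total is
$\ll K(Y^{-1/3}+T^{-\eta/4})$.
\end{proof}

\end{document}
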